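\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\bf Z}}
\def\G{{\bf G}}
\def\T{{\cal T}}
\def\O{{\cal O}}
\def\Pic{{\rm Pic}\,}
\def\GL{{\rm GL}}
\def\RR{{\rm R}}
\def\WW{{\rm W}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\ov{\overline}

\title{Del Pezzo surfaces and equivariant maps to $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
A conjecture of Batyrev, now a theorem of Popov, Derenthal, Serganova and
Skorobogatov, places a universal torsor over a split del Pezzo surface of
degree $2$, $3$, $4$ or $5$ inside the affine cone over a minuscule homogeneous
space. We give a short proof which treats all these degrees together, with no
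induction and no use of generators for the ideal of either variety. The
non-zero equivariant maps from the torsor to the cone form a variety with one
irreducible chart for each exceptional curve. The charts of disjoint curves
overlap, so all the charts have a point in common. Any such point is an
embedding of the required kind.
\end{abstract}

\section*{Introduction}

The Picard lattice of a del Pezzo surface $X$ of degree $9-r$, where
$r=4,5,6,7$, contains a root system of type ${\rm A}_4$, ${\rm D}_5$,
${\rm E}_6$, ${\rm E}_7$, respectively \cite{CF}. The exceptional curves $E$
of $X$ then label a weight basis $v_E$ of a minuscule representation $V$ of the
corresponding simply connected group $G$. Batyrev predicted that this labelling
has a geometric origin. A universal torsor $\T$ over $X$, in the sense of
Colliot-Th\'el\`ene and Sansuc \cite{CS}, should embed equivariantly into the
cone $(G/P)_a\subset V$ over the closed orbit $G/P\subset\P(V)$, with the
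coordinate hyperplanes cutting out the preimages of the exceptional curves.

The preimage of $E$ is the divisor of a function $s_E$ on $\T$, so the
embedding has to be of the form
\begin{equation}
\phi=\sum_E c_E\,s_E\,v_E. \label{phi}
\end{equation}
The problem is to find constants $c_E$, {\it all different from zero}, for
which $\phi$ takes values in $(G/P)_a$.

In degree $5$ the result is due to Skorobogatov \cite{S1} and, independently,
Salberger. Popov \cite{P} in degree $4$ and Derenthal \cite{D} in degrees $3$
and $2$ computed the constants by matching the relations of the Cox ring
\cite{BP} with the equations of $G/P$. Serganova and Skorobogatov
\cite[Thm.~6.1]{SS} found a proof by induction on $r$. They realize a blowing-up
as a quotient of an open subset of $(G/P)_a$, and obtain $\T$ as the proper
transform of a rescaled copy of the preceding torsor. The hardest step
\cite[Prop.~6.2]{SS} is to show that no new coordinate vanishes identically.
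For $r=7$ it requires a study of the invariant cubic form of ${\rm E}_6$, and
also generators for the ideal of the torsor, which have to be carried through
the induction. The later papers of Zhgoon \cite{Zh} and of Serganova and
Skorobogatov \cite{SS3}, which deal with degree $1$, keep the inductive scheme.

We prove \cite[Thm.~6.1]{SS} by first allowing the $c_E$ to vanish. Let $Z$ be
the variety of all maps (\ref{phi}) with values in $(G/P)_a$, and let $Z_E$ be
its open subset $c_E\neq0$. The usual parametrization of an open cell of $G/P$
shows that $Z_E$ is irreducible. If $E$ and $F$ are disjoint, then $Z_E$ meets
$Z_F$, for the simple reason that $v_E$ and $v_F$ span a line on $G/P$. Any two
exceptional curves are joined by a chain in which neighbours are disjoint.
Hence all the $Z_E$ have the same closure, and so they have a common point.
This replaces both the induction and the non-vanishing computations. That the
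resulting map is an embedding into the stable locus is then read off from the
conic bundles on $X$.

Several ingredients are borrowed. The use of the open cell, and the idea of
choosing the constants so that one fibre of the torsor is sent to the cone of
lines through a point of $G/P$, come from \cite{SS}. The part of $Z$ where all
$c_E\neq0$ is the set of good rescalings of \cite{P} and \cite{D}. Its
irreducibility, with a description close to our Proposition \ref{chart}, was
deduced from the embedding theorem and its proof in \cite[Lemma 2.2]{SS2}. The
maps (\ref{phi}) are the sections of the vector bundle $\oplus_E\O(E)$ studied
in \cite{FM} and \cite{LZ}. What appears to be new is the direct description of
the whole of $Z_E$ and the comparison of different charts at degenerate maps,
together with the resulting proof.

Sections \ref{DP} and \ref{TQ} fix notation and collect standard facts about
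del Pezzo surfaces, torsors and the torus quotient of $G/P$. The open cells are
described in Section \ref{OC}, and the variety $Z$ in Section \ref{EM}. The
embedding theorem is Theorem \ref{main} in Section \ref{MT}. Its proof uses no
result of the papers on Batyrev's conjecture mentioned above.

\section{Del Pezzo surfaces}\label{DP}

The ground field $k$ is any field of characteristic $0$. Points and
irreducibility are understood over an algebraic closure $\ov k$, unless we
speak of $k$-points.

Fix $r\in\{4,5,6,7\}$ and $k$-points $M_1,\ldots,M_r$ of $\P^2$, of which no
three are collinear and no six lie on a conic. Let $X$ be the surface obtained
by blowing them up. The group $\Pic X=\Pic(X\times_k\ov k)$ has the basis
$\ell_0,\ldots,\ell_r$, where $\ell_0$ is the pull-back of a line and $\ell_i$
is the curve above $M_i$. The canonical class $K$ satisfies $(K^2)=9-r$. We use
the following classical facts, see \cite[Ch.~IV]{CF} and \cite[Ch.~8]{CAG}.

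\smallskip

(a) The classes $\beta$ with $(\beta^2)=-2$ and $(\beta.K)=0$ form a root
system $\RR$ of type ${\rm A}_4$, ${\rm D}_5$, ${\rm E}_6$ or ${\rm E}_7$, with
simple roots $\ell_{i+1}-\ell_i$, $1\leq i<r$, and
$\ell_1+\ell_2+\ell_3-\ell_0$. Its Weyl group $\WW$ acts on $\Pic X$ by the
reflections $\sigma_\beta(D)=D+(D.\beta)\beta$.

(b) The exceptional curves are defined over $k$ and isomorphic to $\P^1_k$. We
identify them with their classes, which are all the $E$ with $(E^2)=(E.K)=-1$.
They generate $\Pic X$ and form one $\WW$-orbit. This transitivity also holds
for $r=3$. Applying it to the blowing-up of $r-1$ points, we see that the
reflections fixing $E$ generate a group which is transitive on the exceptional
curves disjoint from $E$.

(c) The elements of the orbit $\WW(\ell_0-\ell_1)$ are called {\sl conic
classes}. Each of them is the class of the fibres of a {\sl conic bundle}
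$X\to\P^1$. This morphism has $r-1\geq3$ singular fibres, and each of these is
a sum of two exceptional curves.

\smallskip

The letters $E$ and $F$ will always stand for exceptional curves.

\begin{lem}\label{dp}
{\rm (i)} We have $-1\leq(E.F)\leq2$, and $|(E.\beta)|\leq1$ for all
$\beta\in\RR$.

{\rm (ii)} Any two exceptional curves are the ends of a sequence of exceptional
curves in which consecutive terms are disjoint.

{\rm (iii)} For every subscheme $\Sigma\subset X\times_k\ov k$ of length $2$
there is a conic bundle which is not constant on $\Sigma$.
\end{lem}
{\em Proof} (i) The Hodge index theorem gives $(K^2)((E+F)^2)\leq4$. Since
$(K^2)\geq2$, we get $(E.F)\leq2$; the lower bound is clear. For the second
claim note that $(E.\sigma_\beta E)=(E.\beta)^2-1$.

(ii) By (i) and the last formula, $\sigma_\beta E$ is either equal to $E$ or
disjoint from it. The reflections generate $\WW$, so (b) applies.

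(iii) The conic bundles of classes $\ell_0-\ell_1$ and $\ell_0-\ell_2$ present
$X$ as the blowing-up of $\P^1\times\P^1$ in $r-1$ distinct points. If both are
constant on $\Sigma$, then $\Sigma$ is a subscheme of an exceptional curve,
say $w\ell_1$ with $w\in\WW$. The conic bundle of class $w(\ell_0-\ell_1)$ maps
this curve isomorphically onto $\P^1$. QED

\section{Torsors and the torus quotient}\label{TQ}

Let $G$ be the split simply connected group with root system $\RR$, let $H$ be
a split maximal torus, and let $\g$ be the Lie algebra of $G$. A class
$D\in\Pic X$ defines a character $\ov D\in\hat H$ by the rule
$\langle\ov D,\beta^\vee\rangle=-(D.\beta)$. The character
$\omega=\ov{\ell_r}$ is the fundamental weight dual to
$\alpha=\ell_r-\ell_{r-1}$. In the numbering of \cite{B}, the pair
$(\RR,\alpha)$ is
$$({\rm A}_4,\alpha_3),\quad({\rm D}_5,\alpha_5),\quad({\rm E}_6,\alpha_6)
\quad\text{or}\quad({\rm E}_7,\alpha_7).$$
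The irreducible representation $V$ of highest weight $\omega$ is minuscule: its
weights form the orbit $\WW\omega$, and each occurs once \cite[VIII.7.3]{B}. We
denote by $G/P\subset\P(V)$ the orbit of the highest weight line, and by
$(G/P)_a\subset V$ the closed cone over it.

Let $T$ be the image of $H\times\G_m$ in $\GL(V)$, where $\G_m$ acts by scalars.
Its character group $\hat T$ is the subgroup of $\hat H\oplus\Z$ generated by
the weights $(w\omega,1)$ of $V$. The homomorphism $D\mapsto(\ov D,-(D.K))$ is
injective, and by (b) it maps the exceptional curves onto these weights. It
therefore gives an identification
$$\Pic X=\hat T,$$
under which the weights of $T$ in $V$ are the exceptional curves. Choose a
basis of weight vectors $v_E$, and let $x_E$ be the dual coordinates. The root
space $\g_\beta$ sends $v_E$ into the weight space of $E+\beta$.

A point $y\in V$ is {\sl stable} if its $H$-orbit is closed and its stabilizer
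in $H$ is finite. By the Hilbert--Mumford criterion \cite[Thm.~9.2]{Do}, this
holds exactly when $0$ is an interior point of the convex hull of
$\{\ov E\,|\,x_E(y)\neq0\}$ in $\hat H\otimes\R$. The stable points of $(G/P)_a$
whose stabilizer in $T$ is trivial form an open set $(G/P)_a^{sf}$. By
geometric invariant theory (\cite[Thm.~1.10]{GIT} and Luna's slice theorem)
this set has a quasi-projective geometric quotient $Y$ by $T$, and the quotient
map
$$f:(G/P)_a^{sf}\to Y$$
is a $T$-torsor. The divisor of $x_E$ descends to a Cartier divisor $Y_E$ on
$Y$, which we call a {\sl weight divisor}. For $B\subset Y$ put
$B^\times=B\setminus\cup_E Y_E$.

A function $s$ on a $T$-torsor over $X$ has {\sl weight} $\chi\in\hat T$ if
$s(tu)=\chi(t)s(u)$. Such functions are the sections of an invertible sheaf
$\O_\chi$ on $X$. The homomorphism $\hat T\to\Pic X$, $\chi\mapsto[\O_\chi]$,
is the {\sl type} of the torsor (up to a choice of sign), and the torsor is
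{\sl universal} when its type is bijective, see \cite{CS} or
\cite[Sect.~2.3]{S}.

Let $\rho:\T\to X$ be the fibre product of the total spaces of
$\O(-\ell_0),\ldots,\O(-\ell_r)$ with their zero sections removed. This is a
Zariski locally trivial $T$-torsor whose type is the identity. Thus the regular
functions of weight $D$ on $\T$ are the global sections of $\O(D)$. In
particular, those of weight $E$ are the multiples of a single function
$s_E\in k[\T]$, whose divisor is $\rho^{-1}(E)$.

\section{Open cells of $G/P$}\label{OC}

The two lemmas of this section are known; compare \cite{LM},
\cite[Sect.~3]{SS} and \cite[Lemma 1.2]{SS3}, which contains the limit argument
used below. We include their proofs.

Fix an exceptional curve $E$. Let $V_i$ be spanned by the $v_F$ with
$(F.E)=i-1$. By Lemma \ref{dp} (i),
$$V=V_0\oplus V_1\oplus V_2\oplus V_3.$$
Here $V_0=kv_E$, which we identify with $k$, and the weights of $V_1$ are the
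curves disjoint from $E$. The root space $\g_\beta$ shifts this grading by
$(\beta.E)\in\{-1,0,1\}$.

Let $\n$ be the sum of the $\g_\beta$ with $(\beta.E)=1$. It is a commutative
subalgebra, as no root has $(\beta.E)=2$. The map $\beta\mapsto E+\beta$ is a
bijection from the roots of $\n$ to the weights of $V_1$. For these roots
$\g_\beta v_E\neq0$, because $\langle\ov E,\beta^\vee\rangle=-1$. Hence every
$x\in V_1$ is $\xi v_E$ for a unique $\xi\in\n$, and we set
$$p(x)=\tfrac12\,\xi^2v_E\in V_2,\qquad q(x)=\tfrac16\,\xi^3v_E\in V_3.$$

Let $L\supset H$ be the connected reductive subgroup of $G$ whose roots are
those orthogonal to $E$. It preserves each $V_i$. Let $N=\exp(\n)$, and let $U$
be the opposite unipotent subgroup, whose roots satisfy $(\beta.E)=-1$. Then
$NL$ and $UL$ are parabolic subgroups containing $H$. By the Bruhat
decomposition, every orbit of either of them on $G/P$ contains one of the
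points $[v_F]$.

\begin{lem}\label{cell}
The points of $(G/P)_a$ with $x_E\neq0$ are precisely the points
$$\big(t,\ x,\ t^{-1}p(x),\ t^{-2}q(x)\big),\qquad t\in\G_m,\ x\in V_1.$$
\end{lem}
{\em Proof} If $F\neq E$, then $NL\,v_F\subset V_1\oplus V_2\oplus V_3$. So the
points in question are the non-zero multiples of the points of $Nv_E$. Write
them as $t\exp(\xi/t)v_E$ with $\xi\in\n$, and expand. QED

\begin{lem}\label{cone}
Let $Q\subset V_1$ be the zero set of $p$.

{\rm (i)} The map $q$ and its differential vanish at every point of $Q$.

{\rm (ii)} The variety $Q$ is irreducible, its $k$-points are dense, and it
contains $v_F$ for every $F$ disjoint from $E$.
\end{lem}
{\em Proof} (i) For $x=\xi v_E$ we have $q(x)=\frac13\xi\,p(x)$. Since $\n$ is
commutative, we also have $dq_x(\eta v_E)=\eta\,p(x)$ for all $\eta\in\n$.

(ii) If $F$ is disjoint from $E$, then $p(v_F)$ has weight $2F-E$. This class
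has square $-5$, so $p(v_F)=0$. The cone $Q$ is $L$-invariant, because $L$
normalizes $\n$ and preserves $V_0$.

Now let $x\in Q$, $x\neq0$. By (i) and Lemma \ref{cell}, the closed set
$(G/P)_a$ contains $(t,x,0,0)$ for all $t\neq0$, and hence contains $x$. Thus
$x$ is a multiple of $ul\,v_F$ for some $u\in U$, $l\in L$ and some $F$. The
non-zero graded component of $ul\,v_F$ of largest degree is $l\,v_F$. Since
$x\in V_1$, it follows that $v_F\in V_1$ and that $x$ is a multiple of
$l\,v_F$. By (b), the Weyl group of $L$ is transitive on the weights of $V_1$.
So $Q\setminus\{0\}$ is the orbit of a $k$-point under $\G_m\times L$. This
group is connected and has dense $k$-points \cite[Cor.~18.3]{Bo}. QED

\section{Equivariant maps}\label{EM}

The coordinates of a $T$-equivariant morphism $\T\to V$ are functions of
weights $E$. Such morphisms are therefore exactly the maps
$\phi=\sum c_Es_Ev_E$, and they form an affine space with coordinates $c_E$.
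Let $Z$ be the reduced closed $k$-subvariety of this space defined by the
condition $\phi(\T)\subset(G/P)_a$. Let $Z_E\subset Z$ be the open subset
$c_E\neq0$.

\begin{prop}\label{chart}
The variety $Z_E$ is irreducible and its $k$-points are dense. It meets $Z_F$
whenever $F$ is disjoint from $E$.
\end{prop}
{\em Proof} We use the notation of Section \ref{OC}, and write
$\phi=(\phi_0,\phi_1,\phi_2,\phi_3)$ for the graded components of $\phi$.
Choose a $k$-point $u$ on the smooth divisor $\Delta=\rho^{-1}(E)$. We shall
show that
\begin{equation}
\phi\mapsto(c_E,\phi_1(u))\quad\text{is an isomorphism}\quad
Z_E\to\G_m\times Q. \label{iso}
\end{equation}
By Lemma \ref{cone} (ii) this proves the proposition, since the map $\phi$
corresponding to $(1,v_F)$ has $c_F\neq0$.

If $F$ is disjoint from $E$, then $s_F(u)\neq0$. So $\phi_1\mapsto\phi_1(u)$ is
a linear isomorphism from the space of equivariant morphisms $\T\to V_1$ onto
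$V_1$. Take any such morphism $\phi_1$, and any $\phi_0=c_Es_E$ with
$c_E\neq0$. By Lemma \ref{cell} there is exactly one morphism
$\T\setminus\Delta\to(G/P)_a$ with these first two components, namely
\begin{equation}
\phi=\big(\phi_0,\ \phi_1,\ \phi_0^{-1}p(\phi_1),\ \phi_0^{-2}q(\phi_1)\big).
\label{lift}
\end{equation}
Being unique, it is $T$-equivariant. It defines a point of $Z_E$ if and only if
it has no pole along $\Delta$. We claim that this happens if and only if
$\phi_1(u)\in Q$.

If there is no pole, then $p(\phi_1)=\phi_0\phi_2$ vanishes at $u$. Conversely,
suppose that $p(\phi_1(u))=0$. The coordinates of $p(\phi_1)=\phi_0\phi_2$ are
regular functions on $\T$ of weights $E+F$, where $(E.F)=1$. In other words,
they are sections of the sheaves $\O(E+F)$. Such a sheaf has degree
$(E+F\,.\,E)=0$ on $E$, so a section which vanishes at the point $\rho(u)$
vanishes on the whole of $E$. Hence $p(\phi_1)$ is divisible by $s_E$, and
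$\phi_1(\Delta)\subset Q$. By Lemma \ref{cone} (i) and the chain rule,
$q(\phi_1)$ vanishes at every point of $\Delta$ together with its differential.
So $q(\phi_1)$ is divisible by $s_E^2$, and the claim follows.

The map in (\ref{iso}) is thus a bijection. Its inverse is a $k$-morphism,
since all the coefficients $c_F$ can be recovered by evaluating (\ref{lift}) at
one fixed $k$-point of $\T$ where no $s_F$ vanishes. QED

\begin{cor}\label{exist}
The variety $Z$ has a $k$-point with $c_E\neq0$ for all $E$.
\end{cor}
{\em Proof} Two irreducible open subsets of $Z$ which meet have the same
closure. By Proposition \ref{chart} and Lemma \ref{dp} (ii), all the $Z_E$ have
the same closure, which is irreducible. Their intersection is therefore a
non-empty open subset of each of them, and so it contains a $k$-point. QED

\section{Main theorem}\label{MT}

\begin{theo}\label{main}
Let $4\leq r\leq7$, and let $X$ be obtained from $\P^2$ by blowing up $r$
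$k$-points, no three collinear and no six on a conic. Then there is a closed
embedding $j:X\hookrightarrow Y$ over $k$ such that $j^*Y_E=E$ for every
exceptional curve $E$. In particular, the complement of $X^\times$ in $X$ is
the union of the exceptional curves.

For this embedding, and for any other in which each exceptional curve is the
pull-back of a weight divisor, the torsor $f^{-1}(X)\to X$ is universal.
\end{theo}
{\em Proof} Let $\phi:\T\to(G/P)_a$ be the $k$-morphism given by Corollary
\ref{exist}. The divisor of $x_E\circ\phi=c_Es_E$ is $\rho^{-1}(E)$.

\smallskip

{\it Step 1: the image of $\phi$ lies in $(G/P)_a^{sf}$.} Let $u$ be a point of
$\T$. The weights of the non-zero coordinates of $\phi(u)$ form the set $S$ of
exceptional curves not passing through $\rho(u)$. Every conic bundle has a
singular fibre which misses $\rho(u)$, so every conic class is a sum of two
elements of $S$.

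In particular $S$ is not empty, say $w\ell_1\in S$ with $w\in\WW$. The class
$w\ell_1$ and the conic classes $w(\ell_0-\ell_i)$, $1\leq i\leq r$, form a
basis of $\Pic X$. So $S$ generates $\hat T$, and the stabilizer of $\phi(u)$
in $T$ is trivial.

Next, the convex hull of the image of $S$ in $\hat H\otimes\R$ contains
$\frac12\ov C$ for every conic class $C$. These points form a non-zero
$\WW$-orbit. As $\RR$ is irreducible, they span $\hat H\otimes\R$ and their sum
is zero. Hence $0$ is an interior point of their convex hull, and $\phi(u)$ is
stable.

It follows that $\phi$ descends to a $k$-morphism $j:X\to Y$ with
$f\circ\phi=j\circ\rho$, and that $j^*Y_E=E$.

\smallskip

{\it Step 2: $j$ is a closed embedding.} Since $X$ is projective, it suffices
to show that $j$ separates points and tangent vectors, that is, that $j$ is not
constant on any subscheme $\Sigma\subset X\times_k\ov k$ of length $2$. By
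Lemma \ref{dp} (iii) some conic bundle $\pi:X\to\P^1$ is not constant on
$\Sigma$. It has at least three singular fibres, so one of them, $E+E'$, is
disjoint from $\Sigma$. Let $F+F'$ be another one. The function
$$h=\frac{x_F\,x_{F'}}{x_E\,x_{E'}}$$
is $T$-invariant, so it descends to a function on $Y$ which is regular near
$j(\Sigma)$. The divisor of $j^*h$ is $F+F'-E-E'$. Thus $j^*h$ is the pull-back
under $\pi$ of an affine coordinate on $\P^1\setminus\pi(E)$. It is not
constant on $\Sigma$, and so neither is $j$.

\smallskip

{\it Step 3: universality.} Consider any embedding $X\hookrightarrow Y$ in
which each exceptional curve is the pull-back of a weight divisor. Since $x_E$
has weight $E$, the type of $f^{-1}(X)\to X$ sends $E\in\hat T$ to the class of
$\O(Y_E)|_X$. The image of the type thus contains every exceptional curve, and
so is all of $\Pic X$. A surjection between free abelian groups of the same
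finite rank is bijective, so the torsor is universal. QED

\medskip

The map $\phi:\T\to f^{-1}(X)$ is a morphism of $T$-torsors over $X$, and hence
an isomorphism. So $\phi$ itself is an equivariant closed embedding of $\T$
into $(G/P)_a^{sf}$, as Batyrev predicted.

\medskip

\noindent{\it Remark} The weight divisors cut out the exceptional curves with
multiplicity one. This is also true of the embeddings for which universality is
proved in \cite{SS}, as is made explicit in \cite[Sect.~1]{SS2}. The
set-theoretic description of $X\setminus X^\times$ alone would not imply
universality. Indeed, for $r\geq5$ it follows from \cite[Prop.~3.1]{SS2} that
there are non-zero constants $a_E$ such that $\sum a_Es_E^2v_E$ maps $\T$ to
$(G/P)_a$. As in Step 1, this map descends to $j':X\to Y$, now with
$j'^*Y_E=2E$. In Step 2, two choices of $F+F'$ give non-zero multiples of
$(z-a)^2$ and $(z-b)^2$, where $z$ is an affine coordinate on
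$\P^1\setminus\pi(E)$ and $a\neq b$. These cannot both be constant on $\Sigma$,
so $j'$ is an embedding. But the type of the induced torsor is multiplication
by $2$.

\end{document}
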